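# ON THE GROWTH OF THE ITERATES OF A NONLINEAR CONE-PRESERVING MAP

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a linear cone-preserving map, the growth of an orbit is governed by the spectral pair of Tam and Schneider. We find the corresponding law for nonlinear maps. Let $K$ be a polyhedral cone with $N$ facets, and let $f$ be a self-map of its interior that is order-preserving and homogeneous, or merely nonexpansive in Thompson's metric. If $f$ is semialgebraic (real powers and restricted analytic functions are also allowed), then for every nonzero $z$ in the dual cone
$$\langle z,f^k(x)\rangle\sim c_k\,\lambda^k\,k^{a_1}(\log k)^{a_2}(\log\log k)^{a_3}\cdots,$$
with at most $N$ real exponents and a positive periodic sequence $c_k$. No irreducibility, convexity or smoothness is assumed. The same method determines the total $k$-stage value of every finite zero-sum stochastic game up to $o(1)$, where the Bewley–Kohlberg theorem leaves an error $O(\log k)$. Examples show that iterated logarithms of every depth occur in both settings. Some open questions are included.

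*2020 Mathematics Subject Classification.* Primary 47H07, 47H09; Secondary 15B48, 03C64, 91A15.

*Key words and phrases.* Cone-preserving map, polyhedral cone, spectral pair, nonexpansive map, accretive operator, iterated logarithm, stochastic game.

## 1. Introduction

This paper concerns the reducible case of Perron–Frobenius theory, in which a map need not have an eigenvector in the interior of the cone. For nonnegative matrices, the growth of the iterates is described by the work of Rothblum [Rot] and of Friedland and Schneider [F–S]. Tam and Schneider [T–S] gave the theory a geometric form by attaching a spectral pair to each face of the cone. Read through the Jordan form, their results give the following.

**Theorem A.** ([T–S, Theorems 4.6 and 5.1]) *Let a linear map $A$ leave invariant a proper cone $K$, and let $x\in K$ satisfy $A^kx\ne0$ for all $k$. Then $\|A^kx\|\asymp\lambda^kk^{\nu-1}$, where the spectral pair $(\lambda,\nu)$ depends only on the face generated by $x$. If $K$ is polyhedral and $x$ is an interior vector, then $\nu$ is the largest length of a chain of semi-distinguished invariant faces associated with $\lambda$.*

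Many cone-preserving maps of interest are not linear. Examples come from nonnegative tensors, sums of power means, matrix scaling, and multiplicative control problems and games (see [L–N]). For such maps much less is known.

- On a polyhedral cone, bounded orbits of a continuous order-preserving subhomogeneous map converge to periodic orbits [A–G–L–N].
- The polynomial factors are known for maxima [Zij] and for minima [Bon] of finite families of nonnegative matrices with interchangeable rows.
- For a general order-preserving homogeneous map of the orthant, a coordinate of an orbit need not even have an exponential growth rate [G–K]. Bolte, Gaubert and Vigeral [B–G–V] proved that it has one if the map is definable in an o-minimal structure.

To our knowledge, the subexponential factors have not been determined even for semialgebraic maps.

In logarithmic coordinates, order-preserving homogeneous maps become the Shapley operators of game theory. There the sharpest general result known to us dates from 1976.

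**Theorem B.** (Bewley and Kohlberg [B–K]) *Let $v_k$ be the vector of total $k$-stage values of a zero-sum stochastic game with finitely many states and actions. Then $v_k=P(k)+O(\log k)$, where $P(k)$ is a polynomial in a fractional power of $k$.*

We settle both growth problems, with an error that tends to zero. Put $\ell_0(t)=t$ and $\ell_{j+1}(t)=\log\ell_j(t)$. For a class of maps on a polyhedral cone with $N$ facets that includes all semialgebraic order-preserving homogeneous self-maps of the interior, Theorem 6.1 gives
$$\langle z,f^k(x)\rangle\sim c_k\,\lambda^k\,\ell_0(k)^{a_1}\ell_1(k)^{a_2}\cdots\ell_{N-1}(k)^{a_N}.\tag{1}$$
For a finite stochastic game with $d$ states, Theorem 6.3 gives
$$v_k=P_0(k)+P_1(\ell_1(k))+\cdots+P_d(\ell_d(k))+c_k+o(1).\tag{2}$$
In both formulas $c_k$ is periodic. Thus the spectral pair becomes a finite spectral tuple, still ordered lexicographically. Another consequence is that the normalized iterates are always asymptotically periodic. For linear maps this was proved by Lins and Nussbaum [Li–N].

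Iterated logarithms have been found before in particular gradient systems. Haiden, Katzarkov, Kontsevich and Pandit [H–K–K–P] found them in a flow attached to a quiver representation, and Soudry et al. [Sou] found them in gradient descent on separable data. The plan of removing a leading term and repeating the analysis in logarithmic time appears in those papers. Our maps have no potential and no prescribed formula. We therefore carry out this plan in the class of multivalued accretive operators, which is closed under the necessary limits, and we show by a dimension count that the process stops. The use of resolvents to find a leading term goes back to [B–K] and [K–N].

The paper is arranged as follows. Section 2 collects facts on definability and accretive operators. In Section 3 we construct one leading term, and in Section 4 we obtain the whole expansion with a bounded remainder, for an arbitrary norm. In Section 5 we show that the remainder is asymptotically periodic when the norm is polyhedral. Formulas (1) and (2) are derived in Section 6. Section 7 contains examples, and Section 8 some open questions.

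## 2. Preliminaries

We fix a norm $\|\cdot\|$ on $\mathbb R^d$, to which the words *nonexpansive* and *accretive* refer. The maximum norm is denoted by $|\cdot|$. The functions $\exp$ and $\log$ act on vectors coordinatewise. Statements involving $t$ are meant for all large $t$.

We call a set or map *tame* if it is definable, with parameters, in $\mathbb R_{\rm an}^{\mathbb R}$, the real field with restricted analytic functions and all real power functions. We call it *definable* if it is definable in $\mathbb R_{\rm an,exp}$. Semialgebraic objects are tame, and tame objects are definable. Each of the three classes admits choice functions and is closed under first-order constructions, such as composition, suprema and limits. The restrictions of $\exp$ and $\log$ to compact intervals in their domains are tame. We use the following facts (see [D–M] and [Mil]).

**(D1)** A definable function of $t$ is eventually $C^2$ and monotone. In particular, a bounded definable curve converges and has finite variation near $\infty$. A definable curve that is $O(t)$ has a bounded derivative. A nonnegative definable function that is integrable near $\infty$ tends to zero and is summable over the large integers.

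**(D2)** Definable bijections preserve dimension. If $E$ is nonempty and definable, then $\dim(\overline E\setminus E)<\dim E$.

**(D3)** If $g(w,t)$ is tame, then for each $w$ either $g(w,t)=0$ eventually, or $g(w,t)\sim ct^\beta$ with $c\neq0$. Only finitely many exponents $\beta$ occur as $w$ varies.

Put $u(t)=(e^t,\ell_0(t),\dots,\ell_d(t))$. By a *monomial* we mean a product of real powers of the coordinates of $u(t)$.

**Lemma 2.1.** *Let $g(w,u)\ge0$ be tame. There are finitely many monomials such that, for each $w$, the function $g(w,u(t))$ is eventually zero or is $\asymp$ one of them.*

*Proof.* We prove this for each final segment of the tuple $u$, by induction on its length. The empty segment is trivial. Write a nonempty segment as $(v,u')$, and apply (D3) in the variable $v$. We obtain tame functions $c\ge0$, $V\ge 0$ and $\beta$ of $(w,u')$, with $\beta$ taking finitely many values, such that
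$$\tfrac12cv^\beta\le g\le2cv^\beta\qquad\text{whenever }v\ge V.$$
For fixed $w$, the value $\beta(w,u'(t))$ is eventually constant by (D1). The induction hypothesis applies to $c$ and $V$. Every monomial in $u'(t)$ is $o(v(t))$, so $v(t)\ge V(w,u'(t))$ eventually. The assertion follows. $\Box$

Suppose that the norm is polyhedral. Then there is an integer $m\ge1$, depending only on the norm, such that $T^{km}(x)$ converges for every nonexpansive self-map $T$ of a compact set and every point $x$ of that set (see [L–N, Chapter 4]). A nonexpansive surjection of a compact metric space is an isometry, so we have:

**(N)** If the norm is polyhedral, $\Omega$ is compact, and $T:\Omega\to\Omega$ is nonexpansive and onto, then $T^m$ is the identity.

An *operator* is a subset $A$ of $\mathbb R^d\times\mathbb R^d$. Its two projections are $\operatorname{dom}A$ and $\operatorname{ran}A$. It is *accretive* if
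$$\|x-x'+s(p-p')\|\ge\|x-x'\|\qquad\text{for all }(x,p),(x',p')\in A,\ s>0.$$
It is *m-accretive* if, in addition, $I+sA$ is onto for some $s>0$, and hence for all $s>0$. In that case $A$ is closed and each $(I+sA)^{-1}$ is a nonexpansive map of $\mathbb R^d$. Translating either component, or multiplying it by a positive number, preserves m-accretivity. If $F:\mathbb R^d\to\mathbb R^d$ is nonexpansive, then $I-F$ is m-accretive. (For reference, see [Bar].)

We treat two types of objects in parallel.

- A family of operators $(A_t)$ is of *additive type* if $\{(t,x,p):(x,p)\in A_t\}$ is semialgebraic.
- It is of *multiplicative type* if this set is definable and, for each $C$, the set $\{(t,e^x,p):(x,p)\in A_t,\ |p|\le C\}$ is tame.

A single operator is regarded as a constant family. A map $F$ is of additive type if it is semialgebraic, and of multiplicative type if $\exp\circ F\circ\log$ is tame. The operator $I-F$ then has the same type as $F$. The *size* of $x$ means $|x|$ in the additive type and $e^{|x|}$ in the multiplicative type. A family is *anchored* if there are points $(x_t,p_t)\in A_t$ that remain bounded as $t\to\infty$.

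**Lemma 2.2.** *Let $(A_t)$ be an anchored definable family of m-accretive operators.*

(i) *The sets $A_t$ converge, uniformly on bounded sets, to a definable m-accretive operator $A_\infty$. Each point of $A_\infty$ is the limit of a definable curve of points of $A_t$.*

(ii) *If $\dim\operatorname{dom}A_t\le n$ for all $t$, then $\dim\operatorname{dom}A_\infty\le n$.*

(iii) *If the family is of one of the two types, then $A_\infty$ is of that type. Moreover, for each $C$ there is $\delta>0$ such that every point $(x,p)$ of either $A_t$ or $A_\infty$, with $|p|\le C$ and with $x$ of size at most $t^\delta$, lies within $t^{-\delta}$ of the other set.*

*Proof.* (i): The maps $J_t=(I+A_t)^{-1}$ are nonexpansive, and $J_t(x_t+p_t)=x_t$. Hence $J_tv$ is bounded in $t$ for each $v$. By (D1), $J_t$ converges to a map $J$, and the convergence is uniform on bounded sets. We have $A_t=\{(J_tv,v-J_tv):v\in\mathbb R^d\}$. Take $A_\infty=\{(Jv,v-Jv):v\in\mathbb R^d\}$. This operator is accretive by passage to the limit, and $I+A_\infty$ is onto.

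(ii): The set $E=\{(1/t,x):x\in\operatorname{dom}A_t\}$ has dimension at most $n+1$, and $\{0\}\times\operatorname{dom}A_\infty\subseteq\overline E\setminus E$. Apply (D2).

(iii): The points of $A_\infty$ with $|p|\le C$ are limits of points of $A_t$ with $|p|\le C+1$. This gives the first assertion. Let $R(t)$ be the supremum of those $R\in[1,t]$ for which every point of either set, with $|p|\le C$ and with $x$ of size at most $R$, is within $1/R$ of the other set in the maximum norm. The function $R(t)$ is tame, and it tends to infinity by (i). By (D3) it exceeds $t^\delta$ for some $\delta>0$. $\Box$

## 3. The leading term of an accretive operator

Given an m-accretive operator $A$ and a curve $P$, put
$$A_t=\{(y,\ t(P'(t)+p)):(P(t)+y,\ p)\in A\}.\tag{3}$$
The substitution $x(t)=P(t)+y(\log t)$ changes the inclusion $x'+Ax\ni0$ into $y'+A_ty\ni0$. We call a definable curve $P$ a *leading term* for $A$ if the family (3) is anchored. Its limit is then called the *derived operator* and is denoted by $A^\sharp$.

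By a *Puiseux polynomial* we mean a finite sum $\sum c_it^{\alpha_i}$, possibly zero, with $c_i\in\mathbb R^d$ and rational exponents $\alpha_i\in(0,1]$. The first lemma is an operator form of Theorem B.

**Lemma 3.1.** *An m-accretive operator $A$ of additive type has a leading term that is a Puiseux polynomial. The derived operator is again of additive type.*

*Proof.* Let $\mathbb F$ be the real closed field of germs at $+\infty$ of semialgebraic functions of $t$. Its elements have Puiseux expansions. Cell decomposition, dimension theory, and the intermediate and mean value theorems for semialgebraic functions are valid over $\mathbb F$ (see [B–C–R]).

Put $\Gamma_t=\{(x,tp):(x,p)\in A\}$. The germs of semialgebraic curves of points of $\Gamma_t$ form a closed semialgebraic set $\Gamma\subseteq\mathbb F^{2d}$. For a Puiseux polynomial $P$, write $\widehat P=(P,-tP')$. Let $\operatorname{def}P\in\mathbb Q\cup\{-\infty\}$ be the growth exponent of $\operatorname{dist}(\widehat P(t),\Gamma_t)$. We must find $P$ with $\operatorname{def}P\le0$. Note that $\operatorname{def}0\le1$.

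Suppose that $\alpha=\operatorname{def}P\in(0,1]$. The operators $t^{-\alpha}(\Gamma_t-\widehat P(t))$ form an anchored family. Their limit $B$ is m-accretive, so it contains a point $(c,-\alpha c)$, namely with $c=(I+\alpha^{-1}B)^{-1}0$. This says that
$$\operatorname{def}(P+ct^\alpha)<\alpha.$$
We start from $0$ and repeat this step. Assume that the process never reaches a nonpositive exponent. We obtain Puiseux polynomials
$$Q_0=0,\qquad Q_{j+1}=Q_j+c_jt^{\alpha_j},\qquad\alpha_j=\operatorname{def}Q_j,$$
where $\alpha_j$ decreases strictly to some $\alpha_*\ge0$. The convex sets
$$B_j=\{X\in\mathbb F^{2d}:X-\widehat Q_j=O(t^{\alpha_j})\}$$
are nested, and each of them meets $\Gamma$.

Choose a semialgebraic set $M\subseteq\Gamma$ of least dimension $n$ that meets every $B_j$. At each smooth point of $M$, select a Plücker coordinate of the tangent space of largest modulus. Cell decomposition then writes $M$ as a finite union of sets of smaller dimension and of $C^1$ graphs over open subsets of coordinate $n$-planes, with partial derivatives bounded by $1$. One of these pieces meets every $B_j$. We may therefore assume that $M$ is such a graph, of a map $\varphi:U\to\mathbb F^{2d-n}$. Let $b_j$ be the projection of $B_j$ to $\mathbb F^n$, and choose $(w_j,\varphi(w_j))\in B_j$.

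We shall show that, for some index $l$, some real matrix $\Lambda$, some $\psi\in\mathbb F^{2d-n}$ and some $\beta<\alpha_*$,
$$b_l\subseteq U\quad\text{and}\quad\varphi(w)=\Lambda w+\psi+O(t^\beta)\ \text{ for }w\in b_l.\tag{4}$$
This is trivial if $n=0$. For $n>0$ we proceed in three steps.

First, *every semialgebraic set $\Sigma\subseteq\mathbb F^n$ of dimension less than $n$ misses some $b_j$*. We may enlarge $\Sigma$ so that it is closed and contains $\partial U$. If $\Sigma$ meets $b_j$, follow a segment from $w_j$ towards a point of $\Sigma\cap b_j$, and stop at its first point in $\Sigma$. Since the derivatives of $\varphi$ are bounded, we obtain a point of $\overline M\cap B_j$ lying over $\Sigma$. The part of $\overline M$ over $\Sigma$ is a subset of $\Gamma$ of dimension less than $n$. By the minimality of $n$, it cannot meet every $B_j$. This proves the claim, and it also shows that $b_j\subseteq U$ for large $j$.

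Second, *a nonzero polynomial $S$ over $\mathbb F$ has the same leading Puiseux term at all points of some $b_l$*. (This is a variant of Kaplansky's argument for pseudo-convergent sequences [Kap].) We use induction on the degree, constants being trivial. Choose $l$ so that $S$ has no zero in $b_l$ and the assertion holds on $b_l$ for its nonzero first partial derivatives. Let $\kappa$ be the largest of their exponents. By the mean value theorem,
$$S(w)-S(w')=O(t^{\kappa+\alpha_l})\qquad(w,w'\in b_l).$$
Suppose that $S(w)=O(t^{\kappa+\alpha_l})$ for some $w\in b_l$. Move from $w$ by $\pm Ct^{\alpha_l}$, with $C$ real and large, in a coordinate direction whose partial derivative has exponent $\kappa$. The resulting values of $S$ have opposite signs, so $S$ has a zero in $b_l$. This is impossible. Thus the exponent of $S(w)$ exceeds $\kappa+\alpha_l$, and the claim follows.

Third, let $g$ be an entry of $D\varphi$. It satisfies a nontrivial relation $\sum_iS_i(w)g(w)^i=0$ with polynomial coefficients. By the second step and the Newton polygon, the nonzero values of $g$ on some $b_l$ have only finitely many leading terms. As $|g|\le1$, the real number $\lim_{t\to\infty}g(w)$ takes finitely many values on $b_l$. By the intermediate value theorem it takes just one value $c$. The same Newton polygon argument, applied to $g-c$, gives $g-c=O(t^{-\delta})$ on some $b_l$, for a fixed $\delta>0$. Hence $D\varphi=\Lambda+O(t^{-\delta})$ on some $b_l$. Increase $l$ until $\alpha_l-\delta<\alpha_*$. The mean value theorem now gives (4).

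Choose an integer $\nu$ such that $\alpha_0,\dots,\alpha_l$ and all exponents in the expansion of $\psi$ belong to $\nu^{-1}\mathbb Z$. There is a first index $j$ with $\alpha_j\notin\nu^{-1}\mathbb Z$, and $j>l$. Write $\widehat Q_j=(w,v)$ in the coordinates of the graph. Since $M$ meets $B_j$, we have $v-\varphi(w)=O(t^{\alpha_j})$. By (4),
$$v-\Lambda w-\psi=O(t^{\alpha_j}).$$
All exponents on the left lie in $\nu^{-1}\mathbb Z$, so the left side is in fact $o(t^{\alpha_j})$. By (4) again, $v-\varphi(w)=o(t^{\alpha_j})$. This contradicts $\operatorname{def}Q_j=\alpha_j$.

The process therefore stops and yields a leading term. The last assertion follows from Lemma 2.2(iii). $\Box$

**Lemma 3.2.** *Let $A$ be m-accretive and of multiplicative type, with $0\in\overline{\operatorname{ran}A}$. Then $A$ has a leading term $P(t)=a\log t$, with $a\in\mathbb R^d$, such that $A^\sharp$ is of multiplicative type and $0\in\overline{\operatorname{ran}A^\sharp}$.*

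*Proof.* The function $\inf\{e^{|x|}:(x,p)\in A,\ |p|\le1/t\}$ is finite and tame. By (D3), there are points $(x_t,p_t)\in A$ with $x_t=O(\log t)$ and $|p_t|\le1/t$.

Let $(w(t),q(t))$ be the unique point of $A$ satisfying
$$w(t)+(t\log t)\,q(t)=0.$$
It depends definably on $t$. Accretivity gives
$$\|w(t)-x_t\|\le\|x_t+(t\log t)p_t\|=O(\log t).$$
By (D1), $w(t)/\log t$ converges to some vector $a$. Then $tq(t)\to-a$.

Take $P(t)=a\log t$. The family (3) is of multiplicative type. It contains the points
$$(y(t),r(t))=(w(t)-a\log t,\ a+tq(t)),$$
for which $y(t)=o(\log t)$ and $r(t)\to0$. Hence the tame function
$$\inf\{e^{|y|}:(y,r)\in A_t,\ |r|\le1\}$$
is $t^{o(1)}$. By (D3) it is bounded, so the family is anchored. By Lemma 2.2(iii), $A^\sharp$ is of multiplicative type, and the distance from $(y(t),r(t))$ to $A^\sharp$ tends to zero. Therefore $0\in\overline{\operatorname{ran}A^\sharp}$. $\Box$

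## 4. The expansion in iterated logarithms

The following result holds for an arbitrary norm.

**Theorem 4.1.** *Let $F:\mathbb R^d\to\mathbb R^d$ be nonexpansive and of one of the two types. There is a curve $\gamma$ such that $F^k(x)-\gamma(k)$ is bounded for every $x$, where*

(i) *in the additive type, $\gamma(t)=\sum_{j=0}^dP_j(\ell_j(t))$ with Puiseux polynomials $P_j$;*

(ii) *in the multiplicative type, $\gamma(t)=\sum_{j=0}^da_j\ell_j(t)$ with $a_j\in\mathbb R^d$.*

Two lemmas are needed. Call an operator *admissible* if it satisfies the hypotheses of Lemma 3.1 or of Lemma 3.2. Starting from an admissible $A^{(0)}$, repeated use of the appropriate lemma gives leading terms $P_j$ for $A^{(j)}$, and admissible operators $A^{(j+1)}=(A^{(j)})^\sharp$.

Let $W(A)$ be the subspace of vectors $w$ such that $A+(sw,0)=A$ for all real $s$. A leading term $P$ for $A$ is *final* if $P(t)=bt$ with $b\in W(A)$. In the multiplicative type this means that $P=0$.

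**Lemma 4.2.** *At least one of $P_0,\dots,P_d$ is final.*

*Proof.* Put $D_j=\dim\operatorname{dom}A^{(j)}$ and $w_j=\dim W(A^{(j)})$. Then $0\le w_j\le D_j\le d$. By (3) and Lemma 2.2(ii), $w_j$ is nondecreasing and $D_j$ is nonincreasing. It is therefore enough to prove that, whenever $P_j$ is not final,
$$w_{j+1}>w_j\quad\text{or}\quad D_{j+2}<D_{j+1}.\tag{5}$$
Write $A=A^{(j)}$ and $P=P_j$. We obtain a symmetry of $A^\sharp$ by changing the parameter in (3), much as one does for localizations of polynomials at infinity [Hör, §10.2].

In the multiplicative type, write $P(t)=c\log t$ with $c\ne0$. Comparison of $A_{e^st}$ with $A_t$ gives
$$(y,r)\in A^\sharp\ \Longrightarrow\ (y+sc,\ c+e^{-s}(r-c))\in A^\sharp\qquad(s\in\mathbb R).\tag{6}$$

In the additive type, let $b=\lim P'(t)$. Put $Q=P-bt$ if $b\in W(A)$, and $Q=P$ otherwise. Then $Q\ne0$, and in (3) we may replace $P(t)+y$ by $Q(t)+y$. Let $ct^\alpha$ be the highest term of $Q$, and put $\tilde t=(t^\alpha+s)^{1/\alpha}$. We have
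$$\tilde t/t\to1,\qquad Q(\tilde t)-Q(t)\to sc,\qquad t\,(P'(\tilde t)-P'(t))\to(\alpha-1)sc.$$
Comparison of $A_{\tilde t}$ with $A_t$ gives
$$(y,r)\in A^\sharp\ \Longrightarrow\ (y+sc,\ r+(1-\alpha)sc)\in A^\sharp\qquad(s\in\mathbb R).\tag{7}$$
If $\alpha=1$, then $c=b\notin W(A)$, whereas $c\in W(A^\sharp)$. This is the first alternative in (5).

There remain the cases of (6), and of (7) with $\alpha<1$. Put $q=-\lim P_{j+1}'(t)$, so that $q=0$ in the multiplicative type. Since $P_{j+1}$ is a leading term for $A^\sharp$, the translates $A^\sharp-(P_{j+1}(t),0)$ form an anchored family. Let $B$ be its limit. Then $\dim\operatorname{dom}B\le D_{j+1}$, and $B$ inherits the symmetry (6) or (7). Dividing the second component in (3) by $t$, we also see that
$$\operatorname{dom}A^{(j+2)}\subseteq Z:=\{y:(y,q)\in B\}.$$

We claim that $Z$ meets each line parallel to $c$ at most once. Suppose that $y$ and $y-2sc$ belong to $Z$, where $s>0$. By the symmetry, $(y-sc,\ q-\kappa c)\in B$, where $\kappa$ equals $e^s-1$ or $(1-\alpha)s$, and so is positive. This point differs from $(y-2sc,q)$ by $(sc,-\kappa c)$. That contradicts accretivity and proves the claim.

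Thus $(y,s)\mapsto y+sc$ is a definable injection of $Z\times\mathbb R$ into $\operatorname{dom}B$. Hence $D_{j+2}\le\dim Z<D_{j+1}$. $\Box$

**Lemma 4.3.** *Let $A=A^{(0)}$ be admissible, and let $l$ be the first index for which $P_l$ is final. There is a definable curve $(x(t),p(t))\in A$ such that*
$$x(t)=\sum_{j=0}^lP_j(\ell_j(t))+O(1),\qquad\int^\infty\|x'(t)+p(t)\|\,dt<\infty.$$

*Proof.* We use induction on $l$. If $l=0$, then $P_0(t)=bt$ with $b\in W(A)$. Bounded points $(y_t,r_t)\in A_t$ give points $(y_t,\ r_t/t-b)\in A$. As $A$ is closed, it contains a point $(y,-b)$. Take $x(t)=y+bt$ and $p(t)=-b$.

Let $l>0$, and let $(\eta(\tau),q(\tau))\in A^\sharp$ be given by the induction hypothesis. Since $\eta(\tau)=O(\tau)$, (D1) shows that $\eta'$ and $q$ are bounded. In both types, the size of $\eta(\log t)$ is bounded by a power of $\log t$. By Lemma 2.2(iii), we can choose a definable curve $(y(t),r(t))\in A_t$ within $t^{-\delta}$ of $(\eta(\log t),q(\log t))$. Put
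$$x(t)=P_0(t)+y(t),\qquad p(t)=r(t)/t-P_0'(t).$$
Then $(x(t),p(t))\in A$, the curve $x$ has the required form, and
$$x'(t)+p(t)=\frac{(\eta'+q)(\log t)}{t}+\frac{d}{dt}\bigl(y(t)-\eta(\log t)\bigr)+O(t^{-1-\delta}).$$
The first term is integrable by the induction hypothesis. The second is integrable by (D1), being the derivative of a bounded definable curve. $\Box$

*Proof of Theorem 4.1.* It suffices to find a curve $x(t)=\gamma(t)+O(1)$, with $\gamma$ of the stated form, such that
$$\sum_k\|x(k+1)-F(x(k))\|<\infty,\tag{8}$$
the sum being over large $k$. Indeed, the distance from an orbit to $x(k)$ increases at each step by at most the corresponding term of (8).

Suppose first that $A=I-F$ is admissible. This is always so in the additive type. Take the curve from Lemma 4.3, where $l\le d$ by Lemma 4.2. Then
$$x(k+1)-F(x(k))=\bigl(x(k+1)-x(k)-x'(k)\bigr)+\bigl(x'(k)+p(k)\bigr).$$
The first bracket is bounded by the variation of $x'$ on $[k,k+1]$. Both brackets are therefore summable by (D1), and (8) holds. This proves (i). In the multiplicative type we have $P_l=0$, so $x(t)=\sum_{j=1}^la_j\ell_j(t)+O(1)$.

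Now let $F$ be an arbitrary nonexpansive map of multiplicative type. Solve $w+t(w-F(w))=0$ for $w=w(t)$. Accretivity gives $\|w(t)\|\le t\|F(0)\|$, so $w(t)/t$ has a limit $a_0$. Put
$$G_t(y)=F(ta_0+y)-(t+1)a_0,\qquad y(t)=w(t)-ta_0.$$
Then $y(t)=o(t)$ and $G_t(y(t))-y(t)\to0$. Hence $G_t(0)=o(t)$. The maps $\exp\circ\, G_t\circ\log$ form a tame family in the parameter $e^t$, so (D3) shows that $G_t(0)$ is bounded. Consequently $G_t$ converges to a nonexpansive map $G$ of multiplicative type. The argument for Lemma 2.2(iii), with parameter $e^t$, gives $\delta>0$ such that
$$|G_t(y)-G(y)|\le e^{-\delta t}\qquad\text{for }|y|\le\delta t.\tag{9}$$
In particular $G(y(t))-y(t)\to0$, so $I-G$ is admissible. We have already found a curve $\tilde x(t)=\sum_{j=1}^da_j\ell_j(t)+O(1)$ satisfying (8) for $G$. By (9), the curve $ta_0+\tilde x(t)$ satisfies (8) for $F$. $\Box$

## 5. Periodicity of the remainder

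For the Euclidean norm, an irrational rotation shows that the remainder in Theorem 4.1 need not be asymptotically periodic. For polyhedral norms it always is.

**Theorem 5.1.** *In Theorem 4.1, suppose that the norm is polyhedral, and let $m$ be as in* (N). *Then, for every $x$, the sequence $F^k(x)-\gamma(k)$ converges along each residue class modulo $m$.*

We shall use the following theorem of Crandall–Liggett and Bénilan ([C–L], [Bén]). Write
$$[w,v]_\theta=\frac{\|w+\theta v\|-\|w\|}{\theta},\qquad[w,v]=\lim_{\theta\downarrow0}\,[w,v]_\theta.$$
An m-accretive operator $A$ generates a semigroup $S(s)$, $s\ge0$, of nonexpansive self-maps of $\overline{\operatorname{dom}A}$. If a continuous curve $v$ in $\overline{\operatorname{dom}A}$ satisfies
$$\|v(\tau')-\xi\|\le\|v(\tau)-\xi\|+\int_\tau^{\tau'}[v(\sigma)-\xi,-q]\,d\sigma\tag{10}$$
for all $(\xi,q)\in A$ and all $\tau\le\tau'$, then $v(\tau+s)=S(s)v(\tau)$. The passage below from a slowly moving sequence to a limiting flow follows the idea of asymptotic pseudotrajectories [B–H].

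*Proof of Theorem 5.1.* Put $y_k=F^k(x)-\gamma(k)$ and $G_t(y)=F(\gamma(t)+y)-\gamma(t+1)$, so that $y_{k+1}=G_k(y_k)$. Since $(y_k)$ is bounded, (D1) shows that $G_t$ converges to a nonexpansive map $G$, uniformly on bounded sets. The map $G$ sends the set of accumulation points of $(y_k)$ onto itself. By (N), $G^m$ fixes each of these points.

From now on, $k$ runs through the large integers of one residue class. Let $\Omega$ be the set of accumulation points of this subsequence, and put
$$H_t(y)=F^m(\gamma(t)+y)-\gamma(t+m).$$
Then $y_{k+m}=H_k(y_k)$ and $H_t\to G^m$. For $z\in\Omega$ and $0<\varepsilon\le1$, the function
$$\mu(z,\varepsilon,t)=\min_{\|y-z\|\le\varepsilon}\|y-H_t(y)\|$$
therefore tends to zero.

For $y$ in a fixed box, $H_t(y)$ is a tame function of $(y,u(t))$. Indeed, $u(t+m)$ is a tame function of $u(t)$, because
$$\ell_{j+1}(t+m)=\ell_{j+1}(t)+\log\bigl(\ell_j(t+m)/\ell_j(t)\bigr)$$
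and the last ratio lies in $[1,2]$. In the multiplicative type we also use that the coordinates of $e^{\gamma(t)}$ are monomials, and that $y$ and $H_t(y)$ are bounded.

By Lemma 2.1, the functions $\mu(z,\varepsilon,\cdot)$ have only finitely many orders of magnitude. Let $h$ be the largest one that occurs with $z\in\Omega$ and $0<\varepsilon\le1$. Thus $h$ is zero or a monomial tending to zero.

For each such $z$ and $\varepsilon$, choose a definable curve $\zeta$ with $\|\zeta(t)-z\|\le\varepsilon$ and $\|\zeta(t)-H_t(\zeta(t))\|\le Ch(t)$. Then
$$\|y_{k+m}-\zeta(k+m)\|\le\|y_k-\zeta(k)\|+Ch(k)+\|\zeta(k+m)-\zeta(k)\|.$$
The last terms are summable by (D1). Define a clock by $\tau_{k+m}=\tau_k+h(k)$. Cover $\Omega$ by finitely many open balls of radius $\varepsilon$ with centers in $\Omega$. For large $k$, the point $y_k$ lies in one of them. Summing the last inequality, we obtain
$$\|y_{k'}-y_k\|\le4\varepsilon+C_\varepsilon(\tau_{k'}-\tau_k)+o(1)\qquad(k'\ge k),\tag{11}$$
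where $o(1)$ refers to $k\to\infty$ and is uniform in $k'$.

If $\sum h(k)<\infty$, then (11) shows that the subsequence is Cauchy, and we are done. We assume that $\sum h(k)=\infty$ and derive a contradiction.

The family $(I-H_t)/h(t)$ is anchored. Let $A$ be its limit. The curves $\zeta$ show that $\Omega\subseteq\overline{\operatorname{dom}A}$. Define $Y(\tau)=y_k$ for $\tau_k\le\tau<\tau_{k+m}$. Given $z\in\Omega$, choose $k_i\to\infty$ with $y_{k_i}\to z$. By (11) and the Arzelà–Ascoli argument, a subsequence of the functions $Y(\tau_{k_i}+\cdot)$ converges locally uniformly to a continuous curve $v:\mathbb R\to\Omega$ with $v(0)=z$.

We verify (10) for this curve. Let $(\xi,q)\in A$. By Lemma 2.2(i), there is a definable curve $(\xi(t),q(t))\to(\xi,q)$ with $H_t(\xi(t))=\xi(t)-h(t)q(t)$. Put $w_k=y_{k+m}-\xi(k)$. Nonexpansiveness gives
$$\|w_k+h(k)q(k)\|\le\|y_k-\xi(k)\|.$$
For $\theta>0$, the vector $w_k$ is a convex combination of $w_k+h(k)q(k)$ and $w_k-\theta q(k)$. It follows that
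$$\|w_k\|\le\|y_k-\xi(k)\|+h(k)\,[w_k,-q(k)]_\theta.$$
Sum this over the indices with $\tau\le\tau_k-\tau_{k_i}<\tau'$, and let $i\to\infty$. The variation of $\xi(t)$ over these indices tends to zero, and so does $h(k)$. We obtain (10) with $[\cdot,\cdot]_\theta$ in place of $[\cdot,\cdot]$. Now let $\theta\downarrow0$.

Consequently $S(s)z=v(s)\in\Omega$ and $z=S(s)v(-s)$. As $z$ was arbitrary, each $S(s)$ maps $\Omega$ onto itself. By (N), $S(s)=S(s/m)^m$ is the identity on $\Omega$. So $v$ is constant, and (10) yields
$$\|z-\xi-q\|-\|z-\xi\|\ge[z-\xi,-q]\ge0\qquad\text{for all }(\xi,q)\in A.$$
Choose $(\xi,q)\in A$ with $\xi+q=z$. Then $\xi=z$ and $q=0$. Thus $(z,0)\in A$ for every $z\in\Omega$. By Lemma 2.2(i), $\mu(z,\varepsilon,t)=o(h(t))$ for every $z\in\Omega$ and every $\varepsilon$. This contradicts the choice of $h$. $\Box$

## 6. Extensions of Theorems A and B

Let $K$ be a proper cone, with dual cone $K^*$ and induced order $\le$. *Thompson's metric* on $\operatorname{int}K$ is
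$$d_T(x,y)=\inf\{\log\theta:\theta\ge1,\ \theta^{-1}x\le y\le\theta x\}.$$
Every order-preserving self-map of $\operatorname{int}K$ that is homogeneous of degree one is nonexpansive for $d_T$. Our main result is the following.

**Theorem 6.1.** *Let $K$ be a proper polyhedral cone with $N$ facets. Let $f:\operatorname{int}K\to\operatorname{int}K$ be tame and nonexpansive in Thompson's metric. For each nonzero $z\in K^*$ there are $\lambda>0$ and real numbers $a_1,\dots,a_N$ such that, for every $x\in\operatorname{int}K$, the sequence*
$$\frac{\langle z,f^k(x)\rangle}{\lambda^k\,\ell_0(k)^{a_1}\cdots\ell_{N-1}(k)^{a_N}}$$
*has a finite positive limit along each residue class modulo $m$. The integer $m$ depends only on $N$.*

*Proof.* Let $z_1,\dots,z_N$ generate the extreme rays of $K^*$. The map $L(x)=(\log\langle z_i,x\rangle)_{i\le N}$ is an isometric embedding of $(\operatorname{int}K,d_T)$ into $(\mathbb R^N,|\cdot|)$. Define
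$$F_i(y)=\inf_{x\in\operatorname{int}K}\bigl(L(f(x))_i+|y-L(x)|\bigr).$$
This is McShane's extension formula, so $F$ is a nonexpansive self-map of $(\mathbb R^N,|\cdot|)$ and $F\circ L=L\circ f$. The formula also shows that $\exp\circ F\circ\log$ is tame. Theorems 4.1(ii) and 5.1 give the assertion for each $z_i$.

Any nonzero $z\in K^*$ is a positive combination of some of the $z_i$. The assertion holds for $z$ with the lexicographically largest of their tuples $(\lambda,a_1,\dots,a_N)$. $\Box$

For maps defined on the closed cone, we obtain a nonlinear form of the spectral pair and of its basic properties in [T–S, Section 4]. Denote by $\Phi(x)$ the face generated by $x$, and by $\preceq$ the lexicographic order.

**Corollary 6.2.** *Let $K$ be as above, and let $f:K\to K$ be tame, order-preserving and homogeneous. Let $x\in K$, and suppose that $f^k(x)\ne0$ for all $k$.*

(i) *There is a unique tuple $\operatorname{sp}_f(x)=(\lambda,a_1,\dots,a_N)$ such that*
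$$\|f^k(x)\|\asymp\lambda^k\ell_0(k)^{a_1}\cdots\ell_{N-1}(k)^{a_N}.$$

(ii) *The sequence $f^k(x)/\|f^k(x)\|$ is asymptotically periodic.*

(iii) *We have $\operatorname{sp}_f(f(x))=\operatorname{sp}_f(x)$. If $x\in\Phi(y)$, then $\operatorname{sp}_f(x)\preceq\operatorname{sp}_f(y)$. In particular, $\operatorname{sp}_f(x)$ depends only on $\Phi(x)$.*

*Proof.* Two vectors generate the same face exactly when each is dominated by a multiple of the other, and $f$ preserves this relation. As $K$ has finitely many faces, the sequence $\Phi(f^k(x))$ is eventually periodic, say with period $s$. The map $f^s$ sends the relative interior of each face in the cycle into itself. Each such face is a proper polyhedral cone in its span, with at most $N$ facets.

Apply Theorem 6.1 to $f^s$ on these faces. Along suitable residue classes, the ratio of any two facet functionals converges in $[0,\infty]$. This gives (ii). We also obtain (i) on each residue class modulo $s$. The tuples for the different classes agree, because $\|f(y)\|\le C\|y\|$ on $K$. Part (iii) follows from (i), since $x\le Cy$ implies $f^k(x)\le Cf^k(y)$. $\Box$

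Assign the zero tuple to vectors whose orbit reaches $0$. Then the sets $\{x\in K:\operatorname{sp}_f(x)\preceq\sigma\}$, for $\sigma\succeq0$, form a finite chain of invariant unions of faces. If $f$ is subadditive, they are invariant faces, as in [T–S, Corollary 4.10].

We next sharpen Theorem B.

**Theorem 6.3.** *Let $v_k\in\mathbb R^d$ be the vector of total $k$-stage values of a zero-sum stochastic game with $d$ states and finitely many actions. There are Puiseux polynomials $P_0,\dots,P_d$ and a periodic sequence $c_k$ such that*
$$v_k=\sum_{j=0}^dP_j(\ell_j(k))+c_k+o(1).$$

*Proof.* By Shapley's recursion [Sha], $v_k=F^k(0)$. Here $F_i(x)$ is the value of the matrix game at state $i$ whose entries are the stage payoff plus the expectation of $x$ at the next state. The map $F$ is semialgebraic and nonexpansive in the maximum norm. Apply Theorems 4.1(i) and 5.1. $\Box$

## 7. Further examples

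In Theorem A the polynomial exponent is obtained by counting faces. The first example shows that no such count can give the exponents in the nonlinear case.

**Example 7.1.** For $\alpha,\beta>0$, let
$$f(x,y)=\Bigl(x+\alpha y,\ \frac{xy}{x+\beta y}\Bigr),\qquad f(0,0)=(0,0).$$
This map of $\mathbb R^2_+$ is order-preserving and homogeneous. Its action on the faces does not depend on $\alpha$ or $\beta$. Along an interior orbit, $r_k=x_k/y_k$ satisfies
$$r_{k+1}=r_k+\alpha+\beta+\alpha\beta/r_k.$$
Hence $r_k=(\alpha+\beta)k+O(\log k)$. Since $x_{k+1}=x_k(1+\alpha/r_k)$, we get $x_k\sim c\,k^{\alpha/(\alpha+\beta)}$. Every exponent in $(0,1)$ occurs.

**Example 7.2.** Put $s_j=2^{j-1}$, and define a map of $\operatorname{int}\mathbb R^n_+$ by
$$g_j(x)=\Bigl(x_j^{s_j}+\prod_{i<j}x_i^{-s_i}\Bigr)^{1/s_j},\qquad1\le j\le n.$$
It is semialgebraic. It is nonexpansive for $d_T$, because $\sum_{i<j}s_i<s_j$. In the variables $X_j=x_j^{s_j}$, the iteration reads
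$$X_j\longmapsto X_j+\frac1{X_1\cdots X_{j-1}}.$$
By induction on $j$, we have $X_j(k)\sim\ell_{j-1}(k)$. So all $N=n$ exponents in Theorem 6.1 are needed.

The same orbits occur for an order-preserving homogeneous map. Put $\iota(x)=(x,x^{-1})\in\mathbb R^{2n}_+$, with the inverse taken coordinatewise, and define
$$f_i(y)=\inf_{x\in\operatorname{int}\mathbb R^n_+}\Bigl(\iota(g(x))_i\,\max_l\frac{y_l}{\iota(x)_l}\Bigr).$$
This map is semialgebraic, order-preserving and homogeneous. Since $\max_l\iota(x')_l/\iota(x)_l=e^{d_T(x,x')}$, it satisfies $f\circ\iota=\iota\circ g$. In particular, it preserves the interior of $\mathbb R^{2n}_+$.

**Example 7.3.** We construct a finite game with deterministic transitions in which a total value grows like $\ell_n(k)$. The states are $\omega_j$ and $\bar\omega_j$, for $0\le j\le n$. At $\omega_j$, each player chooses an action from $\{0,\dots,j\}$. The payoff is $1$ if the actions agree, and $0$ otherwise. If the maximizer chooses $i$ and the minimizer chooses $i+1$, play moves to $\bar\omega_i$. In all other cases it stays at $\omega_j$. The rules at $\bar\omega_j$ are obtained by exchanging the players, changing the sign of the payoff, and exchanging barred with unbarred states.

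Put $z_j(k)=v_k(\omega_j)=-v_k(\bar\omega_j)$. Then
$$z_j(k+1)=z_j(k)+\operatorname{val}(I-E),$$
where $E$ is the $(j+1)\times(j+1)$ matrix with superdiagonal entries $X_i=z_i(k)+z_j(k)$, $0\le i<j$, and zeros elsewhere. By induction on $k$ the $X_i$ are nonnegative, and so $(I-E)^{-1}\ge0$. The normalized row sums and column sums of this inverse are equalizing strategies. The value is therefore the reciprocal of the sum of its entries:
$$z_j(k+1)-z_j(k)=\Bigl(\sum_{0\le a\le b\le j}\ \prod_{a\le i<b}X_i\Bigr)^{-1}.$$

We have $z_0(k)=k$. Suppose that $z_i(k)\sim\ell_i(k)$ for $i<j$. The increment of $z_j$ is at most $1/(z_0\cdots z_{j-1})$, so $z_j(k)=O(\ell_j(k))$. Then $X_i\sim\ell_i(k)$, and the increment is asymptotic to $1/(\ell_0(k)\cdots\ell_{j-1}(k))$. Hence
$$v_k(\omega_j)\sim\ell_j(k),\qquad0\le j\le n.$$
In particular, a game with six states can have a total value asymptotic to $\log\log k$.

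## 8. Open questions

Our proof uses polyhedrality to embed Thompson's metric in a finite-dimensional normed space. It leaves the following question unanswered, even for the cone of positive semidefinite matrices.

*Question* 8.1. Let $K$ be a semialgebraic proper cone, and let $f$ be a semialgebraic order-preserving homogeneous self-map of $\operatorname{int}K$. For nonzero $z\in K^*$, is $\langle z,f^k(x)\rangle$ always comparable to $\lambda^k$ times a finite product of powers of the $\ell_j(k)$?

*Question* 8.2. What is the largest $j$ for which $P_j$ can be nonzero in Theorem 6.3, for a game with $d$ states? By that theorem and Example 7.3, it lies between $\lfloor d/2\rfloor-1$ and $d$.
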